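\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]

\title[Catalytic branching by a time change]
{Stochastic averaging for catalyst reactant branching processes
with controlled immigration by a time change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the stochastic averaging principle of Budhiraja
and Reinhold for near critical catalyst-reactant branching processes whose
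catalyst is kept above a threshold by immigration. When time is measured by
the accumulated catalyst mass, the two populations become an independent
pair: a reflected random walk and an ordinary branching process. Averaging is
thereby reduced to a law of large numbers for a bounded function of the walk,
which is read off from one explicit martingale. The exponential moment
assumption of the original theorem is not needed. The diffusion limit for
comparable time scales, the convergence of stationary distributions and the
averaging principle for the diffusion model are obtained from the same lemmas.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a pair of continuous time branching populations,
a catalyst and a reactant, in which the reactant branches at a rate
proportional to the catalyst mass. Such systems go back to Dawson and
Fleischmann \cite{DF}. Budhiraja and Reinhold \cite{BR} introduced a regulated
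version, where a catalyst particle immigrates whenever the catalyst population
would otherwise fall below $n$. Their main result, Theorem 4.2 of \cite{BR},
concerns a slightly subcritical catalyst that evolves much faster than the
reactant. It states that the scaled reactant converges to a Feller branching
diffusion in which the catalyst mass is replaced by its stationary mean. They
also prove the analogous statement for the diffusion model, a diffusion limit
for comparable time scales, and convergence of the stationary distributions of
the catalyst.

The proofs in \cite{BR}, which are the only ones we know of, work with the
coupled system. They use exponential moment bounds that are uniform in time
and in $n$, constrained martingale problems, an extension of Echeverria's
criterion, Lyapunov functions and occupation measures on path space. We prove
all four theorems without these tools.

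The argument rests on the fact that every transition rate of the system, for
the catalyst as well as for the reactant, contains the catalyst mass $x$ as a
factor. A single time change removes this factor and leaves a reflected random
walk $Q$ and an independent branching process $R$. The original time is
recovered by integrating $1/Q$, which is \emph{bounded} because of the
threshold. It therefore suffices to find the time averages of $e^{-\theta Q}$.
These come from a test function, an exponential plus a linear term, on which
the reflection has no effect.

The individual devices are classical. The time change is Lamperti's \cite{La};
see \cite{CLU} for its form for Markov chains, \cite{He} and
\cite[Chapter 9]{EK} for its use in limit theorems, and \cite{MPS} for an
application to a differently regulated population. For unregulated catalysts,
the reactant is treated as a branching process with a time dependent rate in
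\cite{GPW}, and is compared with a time changed Feller diffusion in
\cite{DFM}. Our martingale is a lattice form of that of Kella and Whitt
\cite{KW}. Kella and Boxma \cite{KB} use such martingales to obtain the
Pollaczek--Khinchine formula as a time average, and passing to the heavy
traffic limit in a Laplace transform goes back to Kingman \cite{Ki}. The
contribution here is to observe that one clock decouples the whole regulated
system, and that this martingale then controls the clock uniformly in $n$.

Sections \ref{s:comp}--\ref{s:fast} state the results, numbered as in
\cite{BR}. Section \ref{s:aux} contains four lemmas and their proofs, and
Sections \ref{s:pcomp}--\ref{s:pfast} deduce the theorems. The proof of the
main result, Theorem \ref{t:main}, consists of Sections \ref{s:aux} and
\ref{s:pfast} alone. The Appendix carries out the time change for the
diffusion model. No result of \cite{BR} is used.

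\subsection{Notation}
Let $\IR_+=[0,\infty)$, $\IN_0=\IN\cup\{0\}$,
$\bar\IN=\IN\cup\{\infty\}$, $\IS_Y^{(n)}=n^{-1}\IN_0$ and
$\IS_X^{(n)}=\IS_Y^{(n)}\cap[1,\infty)$. We write $\pi(f)=\int f\,d\pi$,
$\|f\|$ for the supremum norm, $E_x$ for expectation with initial state $x$,
and $\Rightarrow$ for weak convergence. The space $D(\IR_+:S)$ of RCLL paths
has the Skorohod topology, and the space $C(\IR_+:S)$ of continuous paths has
the locally uniform topology. Recall that convergence in $D$ to a continuous
path is the same as locally uniform convergence. Also, if $w_n\to w$ and
$\tau_n\to\tau$ locally uniformly, with $w$ and $\tau$ continuous, then
$w_n\circ\tau_n\to w\circ\tau$ locally uniformly. The Skorohod map with
reflection at $1$ is
\[
\Gamma(w)(t)=w(t)+\sup_{s\le t}\,(1-w(s))^+ .
\]
It is Lipschitz for the uniform norm on each $[0,T]$. Finally,
$e_\theta(x)=e^{-\theta(x-1)}$ and $r(x)=1/x$. By the Stone--Weierstrass
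theorem, the span of $\{e_\theta:\theta>0\}$ is dense in the spaces
$C_0(\IR_+)$ and $C_0([1,\infty))$ of continuous functions vanishing at
infinity.

\section{Diffusion limit for comparable time scales}\label{s:comp}

For $n\in\IN$, let $\lambda_i^{(n)}>0$ be the branching rate and
$\mu_i^{(n)}$ the offspring distribution on $\IN_0$, with $i=1$ for the
catalyst and $i=2$ for the reactant. Put
\[
c_i^{(n)}=n\sum_{k\ge0}(k-1)\mu_i^{(n)}(k),\qquad
\alpha_i^{(n)}=\sum_{k\ge0}(k-1)^2\mu_i^{(n)}(k),
\]
and assume throughout that $\alpha_i^{(n)}\in(0,\infty)$. Define
\begin{align}
\cQ^{(n)}\phi(x)&=\lambda_1^{(n)}n^2\sum_{k\ge0}
\Big[\phi\Big(1\vee\Big(x+\frac{k-1}{n}\Big)\Big)-\phi(x)\Big]\mu_1^{(n)}(k),
&&x\in\IS_X^{(n)},\label{e:Q}\\
\cR^{(n)}\phi(y)&=\lambda_2^{(n)}n^2y\sum_{k\ge0}
\Big[\phi\Big(y+\frac{k-1}{n}\Big)-\phi(y)\Big]\mu_2^{(n)}(k),
&&y\in\IS_Y^{(n)}.\label{e:R}
\end{align}
The scaled catalyst-reactant process with catalyst speed $a>0$ is the Markov
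chain $(X^{(n,a)},Y^{(n,a)})$ on $\IS_X^{(n)}\times\IS_Y^{(n)}$ with initial
state $(x_0^{(n)},y_0^{(n)})$ and generator
\begin{equation}\label{e:gen}
x\,\big(a\cQ^{(n)}+\cR^{(n)}\big),
\end{equation}
where $\cQ^{(n)}$ acts on $x$ and $\cR^{(n)}$ acts on $y$. For $a=1$ this is
the process $(\hat X^{(n)},\hat Y^{(n)})$ of \cite[Section 2]{BR}, and for
$a=a_n$ it is the process $(\check X^{(n)},\check Y^{(n)})$ of
\cite[Section 4.2]{BR}.

\begin{condition}\label{c:basic}
For $i=1,2$, as $n\to\infty$:
\begin{itemize}
\item[(i)] $c_i^{(n)}\to c_i\in\IR$,
$\alpha_i^{(n)}\to\alpha_i\in(0,\infty)$ and
$\lambda_i^{(n)}\to\lambda_i\in(0,\infty)$;
\item[(ii)] $\sum_{k>\varepsilon n}(k-1)^2\mu_i^{(n)}(k)\to0$ for every
$\varepsilon>0$;
\item[(iii)] $(x_0^{(n)},y_0^{(n)})\to(x_0,y_0)\in[1,\infty)\times\IR_+$.
\end{itemize}
\end{condition}

\begin{remark}
In place of (ii), \cite{BR} assumes that
$\sum_{k>\varepsilon\sqrt n}(k-1-c_i^{(n)}/n)^2\mu_i^{(n)}(k)\to0$. This
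implies (ii), since $k-1\le2(k-1-c_i^{(n)}/n)$ for all $k\ge2$ once $n$ is
large.
\end{remark}

We give the diffusion model the index $n=\infty$, and accordingly write
$c_i^{(\infty)}=c_i$, $x_0^{(\infty)}=x_0$ and so on. Thus
$(X^{(\infty,a)},Y^{(\infty,a)})$ is a continuous
$[1,\infty)\times\IR_+$ valued solution of
\begin{equation}\label{e:sde}
\begin{aligned}
X_t&=\Gamma\Big(x_0+\int_0^\cdot ac_1\lambda_1X_s\,ds
+\int_0^\cdot\sqrt{a\alpha_1\lambda_1X_s}\,dB^X_s\Big)(t),\\
Y_t&=y_0+\int_0^tc_2\lambda_2X_sY_s\,ds
+\int_0^t\sqrt{\alpha_2\lambda_2X_sY_s}\,dB^Y_s,
\end{aligned}
\end{equation}
where $B^X$ and $B^Y$ are independent standard Brownian motions. Only the law
of the solution matters below. Weak existence and uniqueness in law are shown
in the Appendix.

\begin{theorem}\label{t:comp}
Under Condition \ref{c:basic},
$(X^{(n,1)},Y^{(n,1)})\Rightarrow(X^{(\infty,1)},Y^{(\infty,1)})$ in
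$D(\IR_+:[1,\infty)\times\IR_+)$.
\end{theorem}

The proof is in Section \ref{s:pcomp}.

\section{Long time behavior of the catalyst population}\label{s:stat}

The remaining results concern a subcritical catalyst.

\begin{condition}\label{c:sub}
$c_1^{(n)}<0$ for every $n\in\bar\IN$.
\end{condition}

When $c_1<0$, put $\beta=-2c_1/\alpha_1$ and define, on $[1,\infty)$,
\begin{equation}\label{e:pi}
\pi(dx)=\beta e^{-\beta(x-1)}dx,\qquad m_X=\frac1{\pi(r)},\qquad
\nu_1(dx)=\frac{m_X}{x}\,\pi(dx).
\end{equation}
Then $\nu_1$ is the probability measure with density proportional to
$x^{-1}e^{2c_1x/\alpha_1}$, and $\int x\,\nu_1(dx)=m_X$. So $\nu_1$ and $m_X$
have the same meaning as in \cite{BR}.

\begin{proposition}\label{p:stat}
If $c_1<0$, then $\nu_1$ is the unique stationary distribution of
$X^{(\infty,1)}$.
\end{proposition}

\begin{theorem}\label{t:stat}
Under Conditions \ref{c:basic} and \ref{c:sub}, each $X^{(n,1)}$ has exactly
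one stationary distribution $\nu_1^{(n)}$, and $\nu_1^{(n)}\Rightarrow\nu_1$.
In particular, $\{\nu_1^{(n)}\}_{n\in\IN}$ is tight.
\end{theorem}

Both statements are proved in Section \ref{s:pstat}.

\section{Diffusion limit of the reactant with a fast catalyst}\label{s:fast}

Let $a_n$ be positive numbers with $a_n\to\infty$. The averaged reactant is
the solution of
\begin{equation}\label{e:avg}
\check Y_t=y_0+\int_0^tc_2\lambda_2m_X\check Y_s\,ds
+\int_0^t\sqrt{\alpha_2\lambda_2m_X\check Y_s}\,dB_s,
\end{equation}
where $B$ is a standard Brownian motion.

\subsection{Averaging for the diffusion model}
Here only the catalyst speed varies with $n$.

\begin{theorem}\label{t:diff}
If $c_1<0$, then $Y^{(\infty,a_n)}\Rightarrow\check Y$ in $C(\IR_+:\IR_+)$.
\end{theorem}

\subsection{Averaging for the branching model}
In the main theorem the population size and the catalyst speed grow together,
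with no relation between their rates of growth.

\begin{theorem}\label{t:main}
Under Conditions \ref{c:basic} and \ref{c:sub},
$Y^{(n,a_n)}\Rightarrow\check Y$ in $D(\IR_+:\IR_+)$.
\end{theorem}

Theorems \ref{t:diff} and \ref{t:main} are proved together in Section
\ref{s:pfast}.

\begin{remark}
In \cite{BR}, Theorems \ref{t:stat} and \ref{t:main} carry the further
hypothesis that $\sup_n\sum_ke^{\delta k}\mu_1^{(n)}(k)<\infty$ for some
$\delta>0$. The statements above are strictly more general. They cover, for
instance, $\mu_1^{(n)}=(n\mu+\delta_0)/(n+1)$ for any $\mu$ with mean one and
finite positive variance.
\end{remark}

\section{Auxiliary results}\label{s:aux}

Besides basic stochastic calculus and weak convergence theory, we use three
textbook results. None of them involves reflection or averaging.
\begin{itemize}
\item[(A)] \cite[Example IV.8.2]{IW}. For $b\in\IR$, $\sigma>0$ and
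$R_0=y\ge0$, the equation $dR=bR\,dt+\sigma\sqrt R\,dW$ has a pathwise unique
solution, which is strong, nonnegative and Markov.
\item[(B)] \cite[Theorem 4.2.11]{EK}. Let $Z^n$ be RCLL Markov processes on
closed sets $S_n\subset\IR_+$ with transition semigroups $P^n_t$. Let $Z$ be
an RCLL Markov process whose transition semigroup $P_t$ is a strongly
continuous semigroup on $C_0(\IR_+)$. If $Z^n_0\Rightarrow Z_0$ and
$\sup_{S_n}|P^n_tf-P_tf|\to0$ for all $t\ge0$ and $f\in C_0(\IR_+)$, then
$Z^n\Rightarrow Z$ in $D(\IR_+:\IR_+)$.
\item[(C)] \cite[Corollary VII.3.6]{JS}. If $\xi^n$ and $\xi$ are real L\'evy
processes and $\xi^n_1\Rightarrow\xi_1$, then $\xi^n\Rightarrow\xi$ in
$D(\IR_+:\IR)$. This is needed only for Theorem \ref{t:comp}.
\end{itemize}

We first introduce the decoupled processes. For $n\in\IN$, let $\xi^{(n)}$ be
the compound Poisson process, started at $0$, that jumps by $(k-1)/n$ at rate
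$\lambda_1^{(n)}n^2\mu_1^{(n)}(k)$. Let $R^{(n)}$ be an independent chain with
generator $\cR^{(n)}$, started at $y_0^{(n)}$. It is a scaled branching
process with finite offspring mean, so it does not explode. For $n=\infty$,
take independent standard Brownian motions $W^1,W^2$, put
$\xi^{(\infty)}_u=c_1\lambda_1u+\sqrt{\alpha_1\lambda_1}\,W^1_u$, and let
$R^{(\infty)}$ solve
\begin{equation}\label{e:feller}
R_u=y_0+\int_0^uc_2\lambda_2R_s\,ds
+\int_0^u\sqrt{\alpha_2\lambda_2R_s}\,dW^2_s .
\end{equation}
For $n\in\bar\IN$ and $a>0$, set
\begin{equation}\label{e:clock}
Q^{(n)}=\Gamma\big(x_0^{(n)}+\xi^{(n)}\big),\qquad
H^{(n,a)}_u=\int_0^u\frac{ds}{Q^{(n)}_{as}} .
\end{equation}
For finite $n$, $Q^{(n)}$ is the reflected random walk with generator
$\cQ^{(n)}$.

\begin{lemma}\label{l:time}
Let $n\in\bar\IN$ and $a>0$. Almost surely $H^{(n,a)}$ is an increasing
homeomorphism of $\IR_+$. If $\tau=\tau^{(n,a)}$ is its inverse, then
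$(Q^{(n)}_{a\tau_t},R^{(n)}_{\tau_t})_{t\ge0}$ has the law of
$(X^{(n,a)},Y^{(n,a)})$.
\end{lemma}

The offspring distributions enter the limit theorems through the functions
\[
\psi_i^{(n)}(\theta)=\lambda_i^{(n)}n^2\sum_{k\ge0}
\big(e^{-\theta(k-1)/n}-1\big)\mu_i^{(n)}(k),\qquad
\psi_i^{(\infty)}(\theta)
=\lambda_i\big(-c_i\theta+\tfrac12\alpha_i\theta^2\big).
\]

\begin{lemma}\label{l:psi}
Under Condition \ref{c:basic}, $\psi_i^{(n)}\to\psi_i^{(\infty)}$ uniformly on
bounded subsets of $\{\theta\in\mathbb C:\operatorname{Re}\theta\ge0\}$, for
$i=1,2$.
\end{lemma}

The next lemma is the classical diffusion approximation for a branching
process \cite{Fe,Gr}. We include a proof under the present hypotheses.

\begin{lemma}\label{l:feller}
Under Condition \ref{c:basic}, $R^{(n)}\Rightarrow R^{(\infty)}$ in
$D(\IR_+:\IR_+)$.
\end{lemma}

The last lemma is the only long time estimate that we need. Let $\theta>0$ and
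$c_1^{(n)}<0$. Then
$\psi_1^{(n)}(\theta)\ge-c_1^{(n)}\lambda_1^{(n)}\theta>0$; for finite $n$
this follows from $e^{-z}-1\ge-z$. Hence we may define
\[
\theta_n=n(e^{\theta/n}-1),\qquad\theta_\infty=\theta,\qquad
p_n(\theta)=\frac{-c_1^{(n)}\lambda_1^{(n)}\theta_n}{\psi_1^{(n)}(\theta)} .
\]
Observe that $p_\infty(\theta)=\beta/(\beta+\theta)=\pi(e_\theta)$.

\begin{lemma}\label{l:erg}
Let $n\in\bar\IN$ and $c_1^{(n)}<0$. For all $\theta,T>0$ and every initial
state $x$ of $Q^{(n)}$,
\begin{equation}\label{e:erg}
E_x\bigg|\frac1T\int_0^Te_\theta(Q^{(n)}_s)\,ds-p_n(\theta)\bigg|
\le\frac{2\theta_n}{\psi_1^{(n)}(\theta)}
\Bigg(\frac{x-1}{T}+\sqrt{\frac{\alpha_1^{(n)}\lambda_1^{(n)}}{T}}\Bigg).
\end{equation}
\end{lemma}

\begin{corollary}\label{c:erg}
Let $T_n\to\infty$ and $f\in C_0([1,\infty))$. Under Conditions \ref{c:basic}
and \ref{c:sub},
\[
\frac1{T_n}\int_0^{T_n}f(Q^{(n)}_s)\,ds\to\pi(f)\qquad\text{in }L^1 .
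\]
The same holds with $Q^{(\infty)}$ in place of $Q^{(n)}$, assuming only
$c_1<0$.
\end{corollary}

\subsection{Proofs of the auxiliary results}

\begin{proof}[Proof of Lemma \ref{l:time}]
By the strong law of large numbers,
$1\le Q^{(n)}_u\le x_0^{(n)}+2\sup_{s\le u}|\xi^{(n)}_s|=O(u)$ almost surely as
$u\to\infty$. So $H^{(n,a)}$ is continuous, strictly increasing and unbounded.

For finite $n$, the pair $(Q^{(n)}_{au},R^{(n)}_u)_{u\ge0}$ is by independence
a Markov chain with generator $a\cQ^{(n)}+\cR^{(n)}$. Composition with $\tau$
keeps the sequence of visited states and divides each holding time at $(x,y)$
by $x$. All rates out of $(x,y)$ are thus multiplied by $x$, which gives
\eqref{e:gen}. The case $n=\infty$, which Theorem \ref{t:main} does not use,
is in the Appendix.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:psi}]
Taylor's formula gives $|e^{-z}-1+z-z^2/2|\le2|z|^2(|z|\wedge1)$ for
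$\operatorname{Re}z\ge-1$. Let $\operatorname{Re}\theta\ge0$, $|\theta|\le K$,
$\varepsilon>0$ and $n\ge K\vee\varepsilon^{-1}$. Taking $z=\theta(k-1)/n$ and
splitting the sum at $k=\varepsilon n$, we get
\[
\Big|\psi_i^{(n)}(\theta)-\lambda_i^{(n)}
\big(-c_i^{(n)}\theta+\tfrac12\alpha_i^{(n)}\theta^2\big)\Big|
\le2\lambda_i^{(n)}K^2\Big(K\varepsilon\alpha_i^{(n)}
+\sum_{k>\varepsilon n}(k-1)^2\mu_i^{(n)}(k)\Big).
\]
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:feller}]
Fix $\theta,t>0$, and let $v$ solve the logistic equation
$v'=-\psi_2^{(\infty)}(v)$ with $v(0)=\theta$. On $[0,t]$ it stays in a
compact interval $I\subset(0,\infty)$. For every $n\in\bar\IN$ and $w>0$, the
generator of $R^{(n)}$ maps $e^{-wy}$ to $\psi_2^{(n)}(w)\,ye^{-wy}$, and
$0\le ye^{-wy}\le1/w$. Apply Dynkin's formula to
$s\mapsto\exp(-v(t-s)R^{(n)}_s)$. All terms are bounded, so
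\[
E_ye^{-\theta R^{(n)}_t}-e^{-v(t)y}
=\int_0^t\big(\psi_2^{(n)}-\psi_2^{(\infty)}\big)(v(t-s))\,
E_y\Big[R^{(n)}_se^{-v(t-s)R^{(n)}_s}\Big]\,ds .
\]
For $n=\infty$ this says that $E_ye^{-\theta R^{(\infty)}_t}=e^{-v(t)y}$.
Since the exponentials span a dense subspace, $R^{(\infty)}$ has a strongly
continuous semigroup on $C_0(\IR_+)$. For finite $n$, the modulus of the right
side is at most
$t\sup_{w\in I}|\psi_2^{(n)}(w)-\psi_2^{(\infty)}(w)|/w$. This bound does not
depend on $y$ and tends to $0$ by Lemma \ref{l:psi}. So the semigroups
converge uniformly on exponentials, hence on all of $C_0(\IR_+)$, and (B)
applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:erg}]
We drop the indices from $Q^{(n)}$, $\cQ^{(n)}$, $\psi_1^{(n)}$, $c_1^{(n)}$,
$\alpha_1^{(n)}$ and $\lambda_1^{(n)}$. For $n=\infty$, put
$\cQ\phi=\lambda(c\phi'+\frac12\alpha\phi'')$. In this case the reflection
term grows only when $Q=1$, so by It\^o's formula
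$\phi(Q_t)-\int_0^t\cQ\phi(Q_s)\,ds$ is a local martingale for every $C^2$
function $\phi$ with $\phi'(1)=0$.

Consider the test function
\[
g(z)=e^{-\theta(z-1)}+\theta_nz .
\]
The constant $\theta_n$ is chosen so that $g(1-1/n)=g(1)$ for finite $n$, and
$g'(1)=0$ for $n=\infty$. The maximum with $1$ in \eqref{e:Q} only ever
replaces the point $1-1/n$ by $1$, so it can be omitted when $\phi=g$. At every
state, the boundary included, we therefore have
\[
\cQ g=\psi(\theta)e_\theta+c\lambda\theta_n
=\psi(\theta)\big(e_\theta-p_n(\theta)\big).
\]
Consequently
\begin{equation}\label{e:mart}
\psi(\theta)\int_0^T\big(e_\theta(Q_s)-p_n(\theta)\big)\,ds
=g(Q_T)-g(x)-M_T,
\end{equation}
where $M$ is a local martingale with $M_0=0$.

Since $\theta_n\ge\theta$, we have $0\le g'\le\theta_n$ on $[1,\infty)$. The
predictable quadratic variation of $M$ thus grows at rate at most
$\theta_n^2\alpha\lambda$, and
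$E_x|M_T|\le\theta_n\sqrt{\alpha\lambda T}$. Next let $q(z)=(z-1)^2$. As
$q(1\vee z)\le q(z)$, $q'(1)=0$ and $c<0$,
\[
\cQ q(z)\le2c\lambda(z-1)+\alpha\lambda\le\alpha\lambda .
\]
Localization and Fatou's lemma give
$E_x(Q_T-1)^2\le(x-1)^2+\alpha\lambda T$, whence
\[
E_x|g(Q_T)-g(x)|\le\theta_n\big(E_x(Q_T-1)+x-1\big)
\le\theta_n\big(2(x-1)+\sqrt{\alpha\lambda T}\big).
\]
Insert the two bounds in \eqref{e:mart} and divide by $T\psi(\theta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:erg}]
By linearity and uniform approximation it suffices to take $f=e_\theta$. For
$Q^{(\infty)}$ the claim is then immediate from \eqref{e:erg}. For $Q^{(n)}$,
we have $\theta_n\to\theta$ and, by Lemma \ref{l:psi},
$\psi_1^{(n)}(\theta)\to\psi_1^{(\infty)}(\theta)>0$. Hence
\begin{equation}\label{e:pn}
p_n(\theta)\to p_\infty(\theta)=\pi(e_\theta),
\end{equation}
and the right side of \eqref{e:erg}, with $x=x_0^{(n)}$ and $T=T_n$, tends
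to $0$.
\end{proof}

\section{Proof of Theorem \ref{t:comp}}\label{s:pcomp}

For imaginary $\theta$ we have
$Ee^{-\theta\xi^{(n)}_1}=\exp\psi_1^{(n)}(\theta)$, so
$\xi^{(n)}\Rightarrow\xi^{(\infty)}$ by Lemma \ref{l:psi} and (C). By Lemma
\ref{l:feller} and independence,
$(\xi^{(n)},R^{(n)})\Rightarrow(\xi^{(\infty)},R^{(\infty)})$. The limit is
continuous, so by Skorohod's representation theorem we may assume that the
convergence is almost sure and locally uniform.

The Lipschitz property of $\Gamma$, and of $r$ on $[1,\infty)$, now gives
$Q^{(n)}\to Q^{(\infty)}$ and $H^{(n,1)}\to H^{(\infty,1)}$ locally uniformly.
The latter functions are increasing homeomorphisms of $\IR_+$, so their
inverses also converge locally uniformly. Hence so do the compositions
$(Q^{(n)},R^{(n)})\circ\tau^{(n,1)}$, and Lemma \ref{l:time} finishes the
proof. \qed

\section{Proofs of the results of Section \ref{s:stat}}\label{s:pstat}

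We prove Proposition \ref{p:stat} and Theorem \ref{t:stat} together. Fix
$n\in\bar\IN$ with $c_1^{(n)}<0$, take $a=1$, and drop the superscripts, so
that $X=Q\circ\tau$.

By \eqref{e:erg}, the Laplace transforms of the laws
$T^{-1}\int_0^TP(Q_s-1\in\cdot)\,ds$ converge to $p_n$ as $T\to\infty$.
Moreover $p_n(0+)=1$, because $\theta_n/\theta\to1$ and
$\psi_1(\theta)/\theta\to-c_1^{(n)}\lambda_1^{(n)}$ as $\theta\downarrow0$. The
continuity theorem gives a probability measure $\pi_n$ on the state space of
$Q$ with $\pi_n(e_\theta)=p_n(\theta)$ for all $\theta>0$. In particular
$\pi_\infty=\pi$. By \eqref{e:erg} and uniform approximation, for every initial
state,
\begin{equation}\label{e:lln}
\frac1T\int_0^Th(Q_u)\,du\to\pi_n(h)\quad\text{in }L^1,
\qquad h\in C_0([1,\infty)).
\end{equation}

Put $m_n=1/\pi_n(r)$ and $\nu_1^{(n)}(f)=m_n\pi_n(rf)$, so that
$\nu_1^{(\infty)}=\nu_1$. Taking $h=r$ in \eqref{e:lln} gives $H_T/T\to1/m_n$,
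and hence $\tau_t/t\to m_n$, in probability. For bounded continuous $f$, the
substitution $s=H_u$ yields
\[
\frac1t\int_0^tf(X_s)\,ds=\frac1t\int_0^{\tau_t}(rf)(Q_u)\,du
\to\nu_1^{(n)}(f)\qquad\text{in probability}.
\]
Indeed, replacing $\tau_t$ by $m_nt$ causes an error of at most
$\|f\|\,|\tau_t/t-m_n|$, and \eqref{e:lln} applies to $h=rf$. If $P_s$ is the
semigroup of $X$, it follows that
\begin{equation}\label{e:ces}
\frac1t\int_0^tP_sf(x)\,ds\to\nu_1^{(n)}(f)\qquad\text{for every state }x .
\end{equation}

Integrating \eqref{e:ces} against a stationary distribution shows that this
distribution equals $\nu_1^{(n)}$. That $\nu_1^{(n)}$ is stationary follows by
the Krylov--Bogoliubov argument. The function $P_uf$ is bounded and
continuous: for finite $n$ we extend it from the lattice by linear
interpolation, and for $n=\infty$ the path $Q\circ\tau$ depends continuously
on the initial state, as in Section \ref{s:pcomp}. Replacing $f$ by $P_uf$
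changes the left side of \eqref{e:ces} by at most $2u\|f\|/t$. Hence
$\nu_1^{(n)}(P_uf)=\nu_1^{(n)}(f)$.

Finally, under Conditions \ref{c:basic} and \ref{c:sub}, \eqref{e:pn} gives
$\pi_n\Rightarrow\pi$. For bounded continuous $f$ we conclude that
$\nu_1^{(n)}(f)=\pi_n(rf)/\pi_n(r)\to\pi(rf)/\pi(r)=\nu_1(f)$. \qed

\section{Proofs of Theorems \ref{t:diff} and \ref{t:main}}\label{s:pfast}

Consider first Theorem \ref{t:main}, and write $H^n=H^{(n,a_n)}$ and
$\tau^n=\tau^{(n,a_n)}$. By Lemma \ref{l:time}, $Y^{(n,a_n)}$ has the law of
$R^{(n)}\circ\tau^n$. For $u>0$, Corollary \ref{c:erg} with $f=r$ and
$T_n=a_nu$ gives
\[
H^n_u=\frac1{a_n}\int_0^{a_nu}r(Q^{(n)}_s)\,ds\to u\,\pi(r)=\frac u{m_X}
\qquad\text{in }L^1 .
\]
Therefore, for $t>0$ and $0<\varepsilon<m_Xt$,
\[
P\big(|\tau^n_t-m_Xt|>\varepsilon\big)
\le P\big(H^n_{m_Xt+\varepsilon}<t\big)
+P\big(H^n_{m_Xt-\varepsilon}>t\big)\to0 .
\]
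The functions $\tau^n$ are increasing and their limit $\ell(t)=m_Xt$ is
continuous, so $\tau^n\to\ell$ locally uniformly in probability. As $\ell$ is
deterministic, Lemma \ref{l:feller} gives
$(R^{(n)},\tau^n)\Rightarrow(R^{(\infty)},\ell)$. Both limits have continuous
paths, so by the continuous mapping theorem
\[
R^{(n)}\circ\tau^n\Rightarrow\big(R^{(\infty)}_{m_Xt}\big)_{t\ge0}
\qquad\text{in }D(\IR_+:\IR_+).
\]
By \eqref{e:feller}, the limit solves \eqref{e:avg} with
$B_t=m_X^{-1/2}W^2_{m_Xt}$, and by (A) it has the law of $\check Y$. This
proves Theorem \ref{t:main}.

For Theorem \ref{t:diff}, repeat the argument with $Q^{(\infty)}$,
$R^{(\infty)}$ and $H^{(\infty,a_n)}$ in place of $Q^{(n)}$, $R^{(n)}$ and
$H^{(n,a_n)}$. Lemma \ref{l:feller} is then not needed. All paths are
continuous, so the convergence holds in $C(\IR_+:\IR_+)$. \qed

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l:time} for $n=\infty$]
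We omit the superscripts. Let $(X,Y)$ be any solution of \eqref{e:sde}, with
filtration $(\mathcal F_t)$. Since $X\ge1$, the function
$\tau_t=\int_0^tX_s\,ds$ is an increasing homeomorphism of $\IR_+$. Let $H$ be
its inverse, and put
\[
V^1_u=\int_0^{H_u}\sqrt{X_s}\,dB^X_s,\qquad
V^2_u=\int_0^{H_u}\sqrt{X_s}\,dB^Y_s .
\]
These are continuous $(\mathcal F_{H_u})$ local martingales with
$\langle V^i,V^j\rangle_u=\delta_{ij}u$. By L\'evy's characterization they are
independent Brownian motions, and so are $W^1_u=\sqrt a\,V^1_{u/a}$ and
$W^2=V^2$.

Now put $t=H_u$ in \eqref{e:sde}. Since $\Gamma(w)\circ H=\Gamma(w\circ H)$,
the first equation becomes $X_{H_u}=Q_{au}$, with $Q$ built from $W^1$ as in
\eqref{e:clock}. The second says that $R_u=Y_{H_u}$ solves \eqref{e:feller}.
By (A), $R$ is a function of $W^2$, and so it is independent of $Q$. Also
$H'_u=1/X_{H_u}=1/Q_{au}$, so $H$ is the clock in \eqref{e:clock}. Thus
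$(X_t,Y_t)=(Q_{a\tau_t},R_{\tau_t})$. This proves the lemma, and with it
uniqueness in law for \eqref{e:sde}.

For weak existence, start from $Q$, $R$ and $\tau$ as in Section \ref{s:aux},
and put $V^1_u=W^1_{au}/\sqrt a$ and $V^2=W^2$. The processes
\[
B^X_t=\int_0^{\tau_t}Q_{au}^{-1/2}\,dV^1_u,\qquad
B^Y_t=\int_0^{\tau_t}Q_{au}^{-1/2}\,dV^2_u
\]
are independent Brownian motions, again by L\'evy's characterization. Since
$d\tau_t=Q_{a\tau_t}\,dt$, the substitution $u=\tau_t$ shows that
$(Q_{a\tau_t},R_{\tau_t})$ solves \eqref{e:sde}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} Budhiraja, A. and Reinhold, D. (2013). Near critical catalyst
reactant branching processes with controlled immigration.
\emph{Ann. Appl. Probab.} \textbf{23} 2053--2098. arXiv:1203.6879.

\bibitem{CLU} Caballero, M. E., Lambert, A. and Uribe Bravo, G. (2009).
Proof(s) of the Lamperti representation of continuous-state branching
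processes. \emph{Probab. Surv.} \textbf{6} 62--89. arXiv:0802.2693.

\bibitem{DF} Dawson, D. A. and Fleischmann, K. (1997). A continuous
super-Brownian motion in a super-Brownian medium.
\emph{J. Theoret. Probab.} \textbf{10} 213--276.

\bibitem{DFM} Dawson, D. A., Fleischmann, K. and Mueller, C. (1998). Finite
time extinction of super-Brownian motions with catalysts. arXiv:math/9809115.

\bibitem{EK} Ethier, S. N. and Kurtz, T. G. (1986). \emph{Markov Processes:
Characterization and Convergence}. Wiley, New York.

\bibitem{Fe} Feller, W. (1951). Diffusion processes in genetics. In
\emph{Proc. Second Berkeley Symp. Math. Statist. Probab.} 227--246.
Univ. California Press, Berkeley.

\bibitem{GPW} Greven, A., Popovic, L. and Winter, A. (2009). Genealogy of
catalytic branching models. \emph{Ann. Appl. Probab.} \textbf{19} 1232--1272.
arXiv:math/0606313.

\bibitem{Gr} Grimvall, A. (1974). On the convergence of sequences of branching
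processes. \emph{Ann. Probab.} \textbf{2} 1027--1045.

\bibitem{He} Helland, I. S. (1978). Continuity of a class of random time
transformations. \emph{Stochastic Process. Appl.} \textbf{7} 79--99.

\bibitem{IW} Ikeda, N. and Watanabe, S. (1989). \emph{Stochastic Differential
Equations and Diffusion Processes}, 2nd ed. North-Holland, Amsterdam.

\bibitem{JS} Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for
Stochastic Processes}, 2nd ed. Springer, Berlin.

\bibitem{KB} Kella, O. and Boxma, O. (2013). Useful martingales for stochastic
storage processes with L\'evy-type input. \emph{J. Appl. Probab.} \textbf{50}
439--449. arXiv:1210.2209.

\bibitem{KW} Kella, O. and Whitt, W. (1992). Useful martingales for stochastic
storage processes with L\'evy input. \emph{J. Appl. Probab.} \textbf{29}
396--403.

\bibitem{Ki} Kingman, J. F. C. (1961). The single server queue in heavy
traffic. \emph{Proc. Cambridge Philos. Soc.} \textbf{57} 902--904.

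\bibitem{La} Lamperti, J. (1967). Continuous state branching processes.
\emph{Bull. Amer. Math. Soc.} \textbf{73} 382--386.

\bibitem{MPS} Murillo-Salas, A., P\'erez, J. L. and Siri-J\'egousse, A. (2015).
Refracted continuous-state branching processes: Self-regulating populations.
arXiv:1511.03972.

\end{thebibliography}

\end{document}
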